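\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\title{Digital almost nets with linear dependence on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\fp}{\mathfrak{p}}
\newcommand*{\bx}{\mathbf{x}}
\newcommand*{\one}{\mathbf{1}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Binom}{Binom}

\begin{document}
\maketitle

\begin{abstract}
An $(m,\veps)$-almost net in base $q$ is a set of $q^nm$ points in $[0,1)^d$ with $(1\pm\veps)m$ points in each $q$-adic box of volume $q^{-n}$. For prime $q$, Bukh and Chao found arbitrarily large almost nets with $m=O(\veps^{-2}d\log(dq))$. We reduce this to $m=O(\veps^{-2}d)$, uniformly over all prime powers $q$. For fixed $q$, this is optimal among constructions from independent random blocks. We also improve the lower bounds for arbitrary almost nets. In particular, the exponent of $\veps$ is correct until $\veps$ becomes exponentially small in $d$.
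\end{abstract}

\section{Introduction}
Let $q\geq 2$ be an integer. A \emph{basic box in base $q$} is a subset of $[0,1)^d$ of the form
\begin{equation}\label{eq:box}
  \beta=\prod_{i=1}^d\Bigl[\frac{a_i}{q^{k_i}},\frac{a_i+1}{q^{k_i}}\Bigr)
\end{equation}
with integers $a_i,k_i\geq 0$. Following Bukh and Chao \cite{BC}, we call a nonempty set $P$ of $q^nm$ points an \emph{$(m,\veps)$-almost net} if $\bigl|\abs{\beta\cap P}-m\bigr|\leq \veps m$ for all basic boxes $\beta$ of volume $q^{-n}$. We use the same term for multisets. The question is how small $m$ can be, in terms of $d$, $\veps$ and $q$, if $n$ is to be arbitrarily large.

For $\veps=0$ one obtains the classical $(t,m,s)$-nets of numerical integration. In a fixed base, the least possible $m$ is then exponential in $d$. The upper bound is due to Niederreiter and Xing \cite{NX,XN}, and a lower bound can be found in \cite{MV}. Bukh and Chao showed that a small error changes the picture: if $q$ is prime, then $m=O(\veps^{-2}d\log(dq))$ suffices. We know of no later improvement in the literature.

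Our main result removes the logarithm, and with it the dependence on $q$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $q$ be a prime power, let $d\geq 2$, and let $m,n$ be positive integers with $m\geq Cd$. Then some set $P\subset[0,1)^d$ of size $q^nm$ satisfies
\begin{equation}\label{eq:main}
  \bigl|\abs{\beta\cap P}-m\bigr|\leq \sqrt{Cdm}
\end{equation}
for all basic boxes $\beta$ of volume $q^{-n}$. So, for $0<\veps\leq 1$, arbitrarily large $(m,\veps)$-almost nets exist with $m=\lceil C\veps^{-2}d\rceil$. One may also require that each basic box $\beta$ of volume at least $e^{Cd}q^{-n}$ contain exactly $\abs{P}\vol(\beta)$ points of $P$.

If $q\geq 2$ is any integer, with $\omega$ distinct prime factors, then the first assertion holds with $C\omega$ in place of $C$.
\end{theorem}

The factor $e^{Cd}$ replaces the factor $d^{4d}q^{6d}$ of \cite{BC}. The proof shows that $m\geq (18g\log q+3)\veps^{-2}$ is enough whenever some curve of genus $g$ over $\F_q$ has more than $d$ rational points. If $q$ is a square and $d$ is large in terms of $q$, then \cite[Theorem~1.2]{EHKPWZ} turns this into $m=O(\veps^{-2}d\log q/\sqrt q)$. Theorem~\ref{thm:main} also removes the logarithm from the bound $O(4^dd\log d)$ on convex holes that is derived from almost nets in \cite{BCH}.

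The plan of the proof comes from \cite{BC,BCboxes}. One takes a union of random cosets, and sorts the boxes into a number of types that does not depend on $n$. We run it on a curve with many rational points, as Niederreiter and Xing did for exact nets (see also \cite{NY}). The new observation is that the types are governed by a ray class group, whose size is only $e^{O(d)}$. In a similar spirit, Wengiel \cite{W} recently used number fields of small discriminant to pierce all axis-parallel boxes of volume $\delta$ with $O(\delta^{-1}d\log d)$ points.\medskip

We turn to lower bounds, for fixed $q$. Using Alon's rank inequality \cite{Alon}, Bukh and Chao proved that $m=\Omega\bigl(\veps^{-2}\log d/\log(1/\veps)\bigr)$ for $\veps\geq 1/(2\sqrt d)$. For $e^{-d/8}\leq\veps\leq 1/(2\sqrt d)$ they proved $m=\Omega(q^{-2k}\veps^{-2})$, where $k=2\log(1/\veps)/(\log d-\log\log(1/\veps))$. We eliminate both losses, $\log(1/\veps)$ and $q^{2k}$. For constant $\veps$ we raise the bound from $\log d$ to $\log^2d$.

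\begin{theorem}\label{thm:lower}
For each integer $q\geq 2$ there is $c>0$ such that the following holds for every $(m,\veps)$-almost net in base $q$ with $n\geq d\geq 2$ and $\veps\leq 1/2$.

If $\veps\geq \exp(-d^{1/5})$, then
\[
  m\geq c\Bigl(\frac{\log d}{\veps^2}+\frac{\log^2 d}{\veps}\Bigr).
\]

If $\veps\geq e^{-cd}$, then $m\geq c\,\veps^{-2}$.
\end{theorem}

Thus, in a fixed base, the least $m$ is within a factor $O(d)$ of $\veps^{-2}$ for $e^{-cd}\leq\veps\leq 1/2$. For smaller $\veps$ it is $e^{\Theta(d)}$, as for exact nets.

Call a set a \emph{block} if it has at most one point in each basic box of volume $q^{-n}$. Uniform random samples, the sets of \cite{BC} and the sets of Theorem~\ref{thm:main} are all unions of independent copies of a random block. No choice of the block can improve on Theorem~\ref{thm:main} by more than a constant factor.

\begin{theorem}\label{thm:blocks}
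For each integer $q\geq 2$ there is $c>0$ such that the following holds for all large $d$, all $n\geq d$ and $e^{-d}\leq\veps\leq 1/8$. Let $P$ be the multiset union of $N$ independent, identically distributed random blocks, each of size $q^nm/N$. If $P$ is an $(m,\veps)$-almost net with probability at least $\exp(-e^{cd})$, then $m\geq c\,\veps^{-2}d$.
\end{theorem}

\paragraph{Open problem.} Does every $(m,\veps)$-almost net with $n\geq d$ and $e^{-cd}\leq\veps\leq 1/2$ satisfy $m=\Omega_q(\veps^{-2}d)$? We could neither prove nor disprove this. For fixed $q$ and $\veps$, our results leave the least $m$ between $\Omega(\log^2d)$ and $O(d)$.

\section{Proof of Theorem~\ref{thm:main}}
Until the last paragraph of this section, $q$ is a prime power. Curves are smooth, projective and geometrically irreducible. Building on work of Serre, the authors of \cite{EHKPWZ} proved that there is an absolute constant $c_0>0$ such that, for all $q$ and $g$, some curve of genus $g$ over $\F_q$ has at least $c_0g\log q$ rational points (see the abstract and Section~3.2 there).

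If $q<d$, we apply this with $g=\lceil (d+1)/(c_0\log q)\rceil$. If $q\geq d$, we take the projective line, with $g=0$. In both cases we get a curve with distinct rational points $\fp_0,\fp_1,\dotsc,\fp_d$ whose genus satisfies
\begin{equation}\label{eq:genus}
  18g\log q+3\leq Cd
\end{equation}
for an absolute constant $C$.

For a divisor $A$, let $\cL(A)$ be the $\F_q$-space consisting of $0$ and the rational functions $f$ with $\dv f\geq -A$. We use the following standard facts \cite[Chapters~1 and~5]{St}.
\begin{itemize}
\item If $\deg A<0$, then $\cL(A)=\{0\}$. If $\deg A\geq 2g-1$, then $\dim\cL(A)=\deg A+1-g$.
\item If $A\leq A'$, then $\dim\cL(A')-\dim\cL(A)\leq\deg A'-\deg A$.
\item The number $h$ of divisor classes of a given degree satisfies $h\leq(\sqrt q+1)^{2g}\leq q^{3g}$.
\end{itemize}
Put
\[
  G\eqdef(n+2g-1)\fp_0,\qquad V\eqdef\cL(G),\qquad U\eqdef\cL\bigl((n-1)\fp_0\bigr).
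\]
Then $U\subseteq V$, $\dim V=n+g$, $\dim U\leq n$ and $\dim V/U\leq 2g$.

Fix a local parameter $z_i$ at each $\fp_i$, and a bijection between $\F_q$ and the digits $0,1,\dotsc,q-1$. For $i\geq 1$, each $f\in V$ has an expansion $f=\sum_{j\geq 0}f_{i,j}z_i^j$ with $f_{i,j}\in\F_q$. Let $r(f)\in[0,1)^d$ be the point whose $i$th coordinate is $0.f_{i,0}f_{i,1}\ldots f_{i,n-1}$ in base $q$. To the box \eqref{eq:box} we attach the divisor $D(\beta)\eqdef\sum_{i=1}^d k_i\fp_i$. We call a basic box \emph{good} if its volume is $q^{-n}$, that is, if $\deg D(\beta)=n$.

\begin{claim}\label{cl:coset}
If $\beta$ is good, then $r^{-1}(\beta)$ is a coset of $\cL(G-D(\beta))$. It has $q^g$ elements, and they are distinct modulo $U$.
\end{claim}
\begin{proof}
The set $r^{-1}(\beta)$ is a fiber of the linear map $V\to\F_q^n$ given by $f\mapsto(f_{i,j})_{1\leq i\leq d,\,j<k_i}$. The kernel is $\cL(G-D(\beta))$. It has dimension $g$, because $\deg(G-D(\beta))=2g-1$. So the map is onto. The kernel meets $U$ in $\cL((n-1)\fp_0-D(\beta))$, which is trivial since this divisor has degree $-1$.
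\end{proof}

The \emph{type} of a good box $\beta$ is the image of $r^{-1}(\beta)$ in $V/U$.

\begin{claim}\label{cl:types}
Good boxes have at most $q^{6g}$ different types.
\end{claim}
\begin{proof}
Consider the divisors of good boxes. From each linear equivalence class that contains such a divisor, choose one of them, $D_0$. For each such divisor $D$ in that class, choose a function $\phi_D$ with $\dv\phi_D=D-D_0$. It has neither a zero nor a pole at $\fp_0$. Call $D$ and $D'$ \emph{similar} if they are linearly equivalent and the expansions of $\phi_D$ and $\phi_{D'}$ at $\fp_0$ agree modulo $z_0^{2g}$. There are at most $hq^{2g}\leq q^{5g}$ similarity classes.

Suppose that $D$ and $D'$ are similar, and let $\phi\eqdef\phi_{D'}/\phi_D$. As $\dv\phi=D'-D$, multiplication by $\phi$ is a bijection from $\cL(G-D)$ to $\cL(G-D')$. Let $f\in\cL(G-D)$. Both $f$ and $\phi f$ lie in $V$, and hence so does $(\phi-1)f$. Since $\phi-1$ vanishes at $\fp_0$ to order at least $2g$, the pole of $(\phi-1)f$ at $\fp_0$ has order at most $n-1$. Therefore $\phi f-f\in U$. It follows that $\cL(G-D)$ and $\cL(G-D')$ have the same image in $V/U$.

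So every type is a coset of one of at most $q^{5g}$ subspaces of $V/U$. By Claim~\ref{cl:coset}, each of these has dimension $g$, and so has at most $q^g$ cosets.
\end{proof}

Let $N\eqdef q^nm/\abs{U}$, which is an integer. Choose $f_1,\dotsc,f_N\in V$ uniformly and independently, and let $P$ be the multiset of the points $r(f_j+u)$ with $1\leq j\leq N$ and $u\in U$. Its size is $q^nm$.

Let $\beta$ be good. By Claim~\ref{cl:coset}, the coset $f_j+U$ contributes one point to $\beta$ if it belongs to the type of $\beta$, and no point otherwise. The first case has probability $q^g/\abs{V/U}=\abs{U}q^{-n}$. Hence $\abs{\beta\cap P}$ is a binomial variable with mean $m$, and it depends on $\beta$ only through its type. Put $\veps\eqdef\sqrt{Cd/m}\leq 1$. By Chernoff's inequality, \eqref{eq:main} fails for a given type with probability at most $2e^{-\veps^2m/3}$. By Claim~\ref{cl:types} and \eqref{eq:genus}, the probability that it fails for some good box is at most
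\[
  2q^{6g}e^{-Cd/3}\leq 2/e<1.
\]

Next, let $\beta$ be a basic box of volume $q^{-k}\geq e^{Cd}q^{-n}$. Then $k\leq n-2g$, so $(n-1)\fp_0-D(\beta)$ has degree at least $2g-1$. Hence $\cL((n-1)\fp_0-D(\beta))$ has codimension $k$ in $U$, and $f\mapsto(f_{i,j})_{1\leq i\leq d,\,j<k_i}$ maps $U$ onto $\F_q^k$. So every coset of $U$ contributes exactly $\abs{U}q^{-k}$ points to $\beta$, and $\abs{\beta\cap P}=\abs{P}\vol(\beta)$.

To separate repeated points, move each point within the basic cube of side $q^{-n}$ that contains it. This changes none of the counts above.

Finally, let $q=q_1\dotsb q_\omega$ be a product of pairwise coprime prime powers. For each $q_\ell$ construct $g_\ell,V_\ell,U_\ell,r_\ell$ as above. Identify the base-$q$ digits with $\prod_\ell\F_{q_\ell}$, put $V\eqdef\prod_\ell V_\ell$ and $U\eqdef\prod_\ell U_\ell$, and define $r$ by combining the digits of the $r_\ell$. For a good box $\beta$ we have $r^{-1}(\beta)=\prod_\ell r_\ell^{-1}(\beta_\ell)$, where $\beta_\ell$ is a good box in base $q_\ell$ with the same exponents $k_i$. So there are at most $\prod_\ell q_\ell^{6g_\ell}$ types. As before, $\abs{U}$ divides $q^n$, and a random coset of $U$ contributes one point to $\beta$ with probability $\abs{U}q^{-n}$ and no point otherwise. The same union bound gives \eqref{eq:main} with $C\omega$ in place of $C$.\qed

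\section{Proof of Theorem~\ref{thm:lower}}
In this section $P$ is an $(m,\veps)$-almost net with $n\geq d$ and $0<\veps\leq 1/2$, and implied constants may depend on $q$. Every basic box of volume $q^{-n}$ contains a point of $P$, so $m\geq 1$. This proves the theorem for bounded $d$, and we assume that $d$ is large in terms of $q$. We prove three bounds.

\begin{lemma}\label{lem:greedy}
We have $m(\veps+d^{-1/4})=\Omega(\log^2d)$.
\end{lemma}
\begin{lemma}\label{lem:moment}
If $\veps\geq\exp(-d^{1/5})$, then $m\veps^2=\Omega(\log d)$.
\end{lemma}
\begin{lemma}\label{lem:variance}
We have $m(\veps^2+e^{-c'd})=\Omega(1)$ for some $c'=c'(q)>0$.
\end{lemma}

Lemmas~\ref{lem:greedy} and~\ref{lem:moment} give the first part of the theorem, because $\veps^{-1}\log^2d\leq\veps^{-2}\log d$ when $\veps\leq d^{-1/4}$. Lemma~\ref{lem:variance} gives the second part.

As in \cite{BC}, we pass from points to words. Let $k\leq d$. For each point of $P$ in the slab $[0,q^{k-n})\times[0,1)^{d-1}$, write down the $(n-k+1)$st digit of its first coordinate and the first digit of every other coordinate. This gives a multiset $X_k$ of words in $\Z_q^d$, where $\Z_q\eqdef\Z/q\Z$. Words that come from different points count as different elements. A \emph{subcube of codimension $j$} is a subset of $\Z_q^d$ obtained by fixing $j$ coordinates. It corresponds to a basic box of volume $q^{k-j-n}$. Hence
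\begin{equation}\label{eq:balanced}
  \bigl|\abs{B\cap X_k}-q^{k-j}m\bigr|\leq\veps q^{k-j}m\quad\text{for all subcubes $B$ of codimension $j\leq k$.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $k\eqdef d-\lfloor\sqrt d\rfloor$ and $X\eqdef X_k$. The \emph{depth} of a subcube is its codimension minus $k$. We shall show that deep subcubes contain few elements of $X$, and then build one that contains many.

Let $B$ be a subcube of depth $D$, where $d^{1/4}\leq D\leq\sqrt d$. Let $F$ be its set of fixed coordinates, and $f\eqdef\abs{F}=k+D$. For $x\in X$, let $A(x)\subseteq F$ consist of the coordinates in which $x$ differs from the value prescribed by $B$, and put $t(x)\eqdef\abs{A(x)}$. Enlarge $B$ by freeing a uniformly random set of $\ell$ coordinates of $F$. The result contains $x$ with probability
\[
  p_\ell(x)\eqdef\binom{\ell}{t(x)}\Big/\binom{f}{t(x)}.
\]
By \eqref{eq:balanced}, for $D\leq\ell\leq f$ we have
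\begin{equation}\label{eq:cone}
  (1-\veps)q^{\ell-D}m\leq\sum_{x\in X}p_\ell(x)\leq(1+\veps)q^{\ell-D}m.
\end{equation}
Note also that
\begin{equation}\label{eq:ratio}
  p_\ell(x)=\Bigl(1-\frac{t(x)}{\ell+1}\Bigr)p_{\ell+1}(x).
\end{equation}

\begin{claim}\label{cl:few}
$\abs{B\cap X}\leq 16\veps m+6q^2m/D$.
\end{claim}
\begin{proof}
Put $u(x)\eqdef 1-t(x)/(D+2)$. If $p_{D+2}(x)\neq 0$, then $0\leq u(x)\leq 1$. So \eqref{eq:ratio} gives $p_{D+1}=up_{D+2}$ and $p_D\geq(u^2-1/D)p_{D+2}$. Hence
\[
  \Bigl(u-\frac1q\Bigr)^2p_{D+2}\leq p_D-\frac2q\,p_{D+1}+\frac1{q^2}\,p_{D+2}+\frac1D\,p_{D+2}.
\]
By \eqref{eq:cone}, the sum of the right side over $X$ is at most $4\veps m+\frac32q^2m/D$. The left side is nonnegative, and it is at least $1/4$ on $B$.
\end{proof}

\begin{claim}\label{cl:grow}
Some subcube $B'\supseteq B$ of depth at least $D/(10q)$ contains at least $R\eqdef\lfloor(\log d)/(100q)\rfloor$ elements of $X$ that are not in $B$.
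\end{claim}
\begin{proof}
Put $\ell\eqdef D+4$, $M\eqdef q^4m$ and $\tau\eqdef(1-\frac1{6q})(\ell+1)$. Give each $x\in X$ the weight $p_\ell(x)$. The total weight is at least $M/2$. As $B$ lies in a subcube of codimension $k$, the elements with $t(x)=0$ weigh at most $3m/2\leq M/8$ in total. If $t(x)\geq\tau$, then $p_\ell(x)\leq p_{\ell+1}(x)/(6q)$ by \eqref{eq:ratio}, so by \eqref{eq:cone} such elements weigh at most $M/4$ in total. Hence the elements with $1\leq t(x)<\tau$ have total weight at least $M/8\geq 2$.

Let $w\eqdef\lceil 4D/\log d\rceil$. We shall find $R$ of these elements whose sets $A(x)$ have a union of size at most $\tau+Rw$.

Suppose first that the elements with $1\leq t(x)<w$ have total weight at least $1$. Each of them weighs at most $\ell/f$, so there are at least $f/\ell\geq R$ of them. Any $R$ of them will do.

Otherwise, the elements with $w\leq t(x)<\tau$ have total weight at least $1$. Since $\sum_t\binom{\ell}{t}=2^\ell$, there is $t\in[w,\tau)$ such that $t(x)=t$ for at least $2^{-\ell}\binom ft$ elements $x$. By double counting, some $(t-w)$-subset of $F$ lies in $A(x)$ for at least
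\[
  2^{-\ell}\binom ft\binom tw\Big/\binom f{t-w}=2^{-\ell}\binom{f-t+w}{w}\geq 2^{-\ell}d^{w/2}\geq 2^{-D-4}e^{2D}\geq R
\]
of them. Here we used $(f-t)/w\geq\sqrt d$. Again any $R$ of them will do.

Let $B'$ be obtained from $B$ by freeing the coordinates in the union. It contains the $R$ chosen elements, and its depth is at least
\[
  D-\tau-Rw\geq\frac{D}{6q}-5-\frac{D}{25q}-\frac{\log d}{100q}\geq\frac{D}{10q}.\qedhere
\]
\end{proof}

Start from a single word, which is a subcube of depth $\lfloor\sqrt d\rfloor$, and apply Claim~\ref{cl:grow} $\lfloor(\log d)/(5\log(10q))\rfloor$ times. The depth never falls below $\lfloor\sqrt d\rfloor d^{-1/5}\geq d^{1/4}$. The last subcube contains $\Omega(\log^2d)$ elements of $X$, and Claim~\ref{cl:few} completes the proof.
\end{proof}

For Lemma~\ref{lem:moment} we use a classical device: write a high moment as a sum of nonnegative terms, and keep only the terms whose indices come in pairs. The difficulty is that subtracting the mean normally destroys nonnegativity. We get around it with a nonnegative polynomial that has small coefficients and a zero of high order at $1$. Polynomials with the last two properties are well known \cite{BEK}, and the construction below is a variant of the one in \cite{Sp}.

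\begin{lemma}\label{lem:poly}
For each integer $s\geq 1$ there is a polynomial $p(y)=\sum_{\ell=0}^{8s^2}c_\ell y^\ell$ that is nonnegative on $\R$, is divisible by $(1-y)^{2s}$, is at least $1/100$ on $[0,1/2]$, and satisfies $\sum_\ell\abs{c_\ell}\leq 16$.
\end{lemma}
\begin{proof}
Let $\Lambda\eqdef\{1\}\cup\{4i^2:1\leq i\leq s\}$, and for $\lambda\in\Lambda$ put $w_\lambda\eqdef\prod_{\mu\in\Lambda\setminus\{\lambda\}}\mu/(\mu-\lambda)$. By Lagrange interpolation, $f(0)=\sum_\lambda w_\lambda f(\lambda)$ for all polynomials $f$ of degree at most $s$. Taking $f$ to be the falling factorials, we see that $H(y)\eqdef 1-\sum_\lambda w_\lambda y^\lambda$ and its first $s$ derivatives vanish at $1$. Wallis's product gives $\abs{w_1}\leq\pi/2$. The other weights satisfy
\[
  \abs{w_{4i^2}}=\frac1{4i^2-1}\cdot\frac{2\,(s!)^2}{(s-i)!\,(s+i)!}\leq\frac2{4i^2-1},
\]
so their absolute values add up to at most $1$. Hence the absolute values of the coefficients of $H$ add up to less than $4$, and $H\geq 1-\pi/4-1/16>1/10$ on $[0,1/2]$. Take $p\eqdef H^2$.
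\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Put
\[
  s\eqdef\lceil\log(1/\veps)\rceil,\quad D\eqdef 8s^2,\quad L\eqdef 2\lfloor\tfrac1{12}\log_qd\rfloor,\quad b\eqdef\lfloor d/L\rfloor,\quad k\eqdef LD.
\]
Since $D^2=O(d^{4/5})$ and $q^L\leq d^{1/6}$, we have
\begin{equation}\label{eq:room}
  e\,q^LD^2\leq b.
\end{equation}
In particular $k\leq d$. Let $X\eqdef X_k$, let $p$ be as in Lemma~\ref{lem:poly}, and fix disjoint sets $G_1,\dotsc,G_L$ of $b$ coordinates each.

Consider a tuple $\bx=(x^1,\dotsc,x^L)\in X^L$ and an index $a\in\{1,\dotsc,L\}$. Let $\alpha_a$ be the fraction of the coordinates in $G_a$ on which all $L$ words agree. Let $\gamma_a$ be the fraction of the coordinates in $G_a$ on which the $L-1$ words $x^{a'}$ with $a'\neq a$ agree. Define
\[
  K_a(\bx)\eqdef\sum_{\ell=0}^Dc_\ell\,\alpha_a^{D-\ell}(\gamma_a/q)^\ell,\qquad K\eqdef\sum_{\bx\in X^L}\prod_{a=1}^LK_a(\bx).
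\]
If $\alpha_a>0$, then $K_a(\bx)=\alpha_a^D\,p\bigl(\gamma_a/(q\alpha_a)\bigr)\geq 0$. By continuity, $K_a(\bx)\geq 0$ when $\alpha_a=0$ as well.

\begin{claim}\label{cl:Klow}
$K\geq 100^{-L}q^k(Lm/25)^{L/2}$.
\end{claim}
\begin{proof}
Call $\bx$ \emph{paired} if it consists of $L/2$ different elements of $X$, each used twice. We discard all other terms of $K$. For a paired tuple, $\alpha_a=\gamma_a$ for all $a$, and so $\prod_aK_a(\bx)\geq 100^{-L}\prod_a\alpha_a^D$.

Sample $D$ coordinates from each $G_a$, uniformly and independently. Then $\prod_a\alpha_a^D$ is the probability that the words of $\bx$ agree on all sampled coordinates. Whatever the sample is, it lies in a set of exactly $k$ coordinates. This set splits $\Z_q^d$ into $q^k$ subcubes, each with at least $m/2$ elements of $X$. By Lemma~\ref{lem:greedy} we have $m/2\geq L$. So each of these subcubes contains at least
\[
  (L-1)!!\,(m/4)^{L/2}\geq(L/2)!\,(m/4)^{L/2}\geq(Lm/25)^{L/2}
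\]
paired tuples. Averaging over the sample proves the claim.
\end{proof}

\begin{claim}\label{cl:Kup}
$K\leq q^k(100\veps m)^L$.
\end{claim}
\begin{proof}
Define a symmetric multi-affine polynomial by
\begin{equation}\label{eq:Phi}
  \Phi(u_1,\dotsc,u_D)\eqdef\sum_{\ell=0}^Dc_\ell\,q^{-\ell}\binom D\ell^{-1}\sum_{\abs{T}=D-\ell}\ \prod_{t\in T}u_t,
\end{equation}
where $T$ ranges over subsets of $\{1,\dotsc,D\}$. Its diagonal $\Phi(y,\dotsc,y)=y^Dp(1/(qy))$ is divisible by $(y-1/q)^{2s}$. Being symmetric and multi-affine, $\Phi$ is a linear combination of the elementary symmetric polynomials in the variables $u_t-1/q$. The diagonal shows that those of degree less than $2s$ do not occur. Thus
\begin{equation}\label{eq:span}
  \Phi\in\operatorname{span}\Bigl\{\prod_{t\in T}(u_t-1/q):\abs{T}\geq 2s\Bigr\}.
\end{equation}

For each $a$, sample $i(a,1),\dotsc,i(a,D)\in G_a$, uniformly and independently. Let $S_a$ be the set of these coordinates, and put $j_a\eqdef D-\abs{S_a}$ and $J\eqdef\sum_aj_a$. For $z\in\Z_q^{S_a}$ and a word $x$, let $\phi_{a,z}(x)$ be the value of $\Phi$ at $u_t=\one[x_{i(a,t)}=z_{i(a,t)}]$. Then
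\[
  K_a(\bx)=\E\sum_{z\in\Z_q^{S_a}}\phi_{a,z}(x^a)\prod_{a'\neq a}\one\bigl[x^{a'}|_{S_a}=z\bigr].
\]
Indeed, the sum vanishes unless the words $x^{a'}$ with $a'\neq a$ agree on $S_a$, which has probability $\gamma_a^D$. Given that they agree, only one $z$ contributes, and the corresponding $u_t$ are independent with mean $\alpha_a/\gamma_a$. So the expectation is $\gamma_a^D\,\Phi(\alpha_a/\gamma_a,\dotsc,\alpha_a/\gamma_a)=K_a(\bx)$. If $\gamma_a=0$, both sides are zero.

Multiplying over $a$ and summing over $\bx$, we obtain
\begin{equation}\label{eq:factor}
  K=\E\sum_{z^1,\dotsc,z^L}\ \prod_{a=1}^LY_a,\qquad
  Y_a\eqdef\sum_{x\in X}\phi_{a,z^a}(x)\prod_{a'\neq a}\one\bigl[x|_{S_{a'}}=z^{a'}\bigr].
\end{equation}
Fix the sample and $z^1,\dotsc,z^L$. Let $\overline Y_a$ be $q^km$ times the average of the summand of $Y_a$ over all $x\in\Z_q^d$. Expand this summand by \eqref{eq:Phi}. A set $T$ of size $D-\ell$ yields the indicator of a subcube whose codimension lies between $k-J-\ell$ and $k$. So \eqref{eq:balanced} and $\sum_\ell\abs{c_\ell}\leq 16$ give
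\[
  \abs{\overline Y_a}\leq 16mq^J,\qquad\abs{Y_a-\overline Y_a}\leq 16\veps mq^J.
\]

Suppose that $j_a<s$. At most $2j_a<2s$ of the positions $t$ carry a coordinate $i(a,t)$ that is sampled more than once. Hence each set $T$ in \eqref{eq:span} contains a position whose coordinate is sampled only once. Averaging over that coordinate of $x$ annihilates the corresponding product. So $\overline Y_a=0$ in this case. As $\one[j_a\geq s]\leq e^{j_a-s}\leq\veps e^{j_a}$, in all cases
\[
  \abs{Y_a}\leq 16mq^J\bigl(\veps+\one[j_a\geq s]\bigr)\leq 32\veps mq^Je^{j_a}.
\]

There are $q^{k-J}$ choices of $z^1,\dotsc,z^L$ in \eqref{eq:factor}. Therefore $K\leq q^k(32\veps m)^L\,\E\lambda^J$, where $\lambda\eqdef e\,q^{L-1}$. Each of the $LD$ sampled coordinates repeats an earlier one with conditional probability at most $D/b$. By \eqref{eq:room}, it follows that $\E\lambda^J\leq(1+\lambda D/b)^{LD}\leq e^L$. Since $32e<100$, the claim follows.
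\end{proof}

Claims~\ref{cl:Klow} and~\ref{cl:Kup} give $(10^4\veps m)^2\geq Lm/25$. Hence $m\veps^2=\Omega(L)=\Omega(\log d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
This is an instance of Delsarte's linear programming method \cite{Del}. For $y\in[0,1]$ and $\theta\in(0,1)$, write $\KL(y,\theta)\eqdef y\log\frac y\theta+(1-y)\log\frac{1-y}{1-\theta}$. We use the inequality $\KL(y,\theta)\leq(y-\theta)^2/(\theta(1-\theta))$, and the following form of Stirling's formula \cite[Chapter~10, Lemma~7]{MS}: if $yk$ is an integer, then
\begin{equation}\label{eq:stirling}
  \frac1{\sqrt{2k}}\leq e^{k\KL(y,\theta)}\Pr[\Binom(k,\theta)=yk]\leq\min\Bigl(1,\frac1{\sqrt{ky(1-y)}}\Bigr).
\end{equation}

Fix an integer $b=b(q)\geq q^5$ so large that
\begin{equation}\label{eq:b}
  \KL(y,1/b)\geq 5q(y-1/b)^2\qquad\text{for all }y\in[0,1].
\end{equation}
Such $b$ exists. On $[0,1/(10q)]$ the left side has second derivative at least $10q$ and a double zero at $1/b$. For larger $y$ it is at least $(\log b)/(10q)-\log 2$.

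Let $r$ be the largest multiple of $b(q-1)$ with $rb\leq d$, so that $r=\Omega(d)$. Put $\theta\eqdef 1-1/q$ and $k\eqdef 2r(1-1/b)/\theta$. Then $k$ is an integer and $2r\leq k\leq 4r$. Let $X$ be obtained from $X_k$ by keeping the first $rb$ coordinates. For $\xi\in\Z_q^{rb}$ put $\widehat X(\xi)\eqdef\sum_{x\in X}e_q(\xi\cdot x)$, where $e_q(t)\eqdef\exp(2\pi it/q)$. The \emph{weight} of $\xi$ is its number of nonzero entries. Let $W_j$ be the average of $\abs{\widehat X(\xi)}^2$ over all $\xi$ of weight $j$.

Let $S$ be a set of $k$ coordinates. By \eqref{eq:balanced} and Parseval's identity, the sum of $\abs{\widehat X(\xi)}^2$ over all nonzero $\xi$ supported in $S$ is at most $q^{2k}\veps^2m^2$. Dividing by $q^k$ and averaging over $S$ gives
\begin{equation}\label{eq:parseval}
  \sum_{j\geq 1}\pi_jW_j\leq q^k\veps^2m^2,\qquad\pi_j\eqdef\Pr[\Binom(k,\theta)=j].
\end{equation}

We now choose $\xi$ at random in another way. Split the coordinates uniformly at random into $r$ groups of size $b$. On each group independently, let $\xi$ be zero with probability $1/b$, and a uniformly random vector of weight $2$ otherwise. Let $\nu_j$ be the probability that $\xi$ has weight $j$. Given its weight, $\xi$ is uniformly distributed.

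For $v\in\Z_q^{rb}$, put $\eta_i\eqdef 1$ if $v_i=0$, and $\eta_i\eqdef-1/(q-1)$ otherwise. Given the groups, $\E\,e_q(\xi\cdot v)$ is the product over the groups $G$ of
\[
  \frac1b+\frac1{b^2}\biggl(\Bigl(\sum_{i\in G}\eta_i\Bigr)^2-\sum_{i\in G}\eta_i^2\biggr)\geq 0.
\]
Keeping only the diagonal terms, we conclude that
\begin{equation}\label{eq:delsarte}
  \sum_{j\geq 0}\nu_jW_j=\sum_{x,x'\in X}\E\,e_q\bigl(\xi\cdot(x-x')\bigr)\geq\abs{X}.
\end{equation}

\begin{claim}\label{cl:dominate}
$\nu_j=O(\pi_j)$, uniformly in $j$.
\end{claim}
\begin{proof}
We may assume that $j=2r(1-y)$, where $yr\in\{0,1,\dotsc,r\}$. Then $\nu_j=\Pr[\Binom(r,1/b)=yr]$. Put $\delta\eqdef y-1/b$, so that $j-k\theta=-2r\delta$. As $k\theta(1-\theta)\geq r/q$, the lower bound in \eqref{eq:stirling} gives $\pi_j\geq(8r)^{-1/2}e^{-4qr\delta^2}$. By the upper bound in \eqref{eq:stirling} and by \eqref{eq:b},
\[
  \frac{\nu_j}{\pi_j}\leq\sqrt{8r}\,\min\Bigl(1,\frac1{\sqrt{ry(1-y)}}\Bigr)e^{-qr\delta^2}.
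\]
If $\abs{\delta}\leq 1/(2b)$, then the minimum is $O(r^{-1/2})$. Otherwise the exponential is $O(r^{-1/2})$.
\end{proof}

We have $q^km/2\leq\abs{X}\leq 2q^km$, and so $\nu_0W_0=b^{-r}\abs{X}^2\leq 2mq^{-r}\abs{X}$. Dividing \eqref{eq:delsarte} by $\abs{X}$, and using Claim~\ref{cl:dominate} and \eqref{eq:parseval}, we get $1\leq 2mq^{-r}+O(\veps^2m)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}
Put $\rho\eqdef N/m$, so that each block has $q^n/\rho$ points.

\begin{claim}\label{cl:plotkin}
$\rho\geq q^{k-1}/2$, where $k\eqdef\lfloor d/(2q)\rfloor$.
\end{claim}
\begin{proof}
This is Plotkin's argument. Cut the cube along the first coordinate into $q^{n-k}$ equal slabs. Suppose that a block has $M$ points in some slab, and turn them into words as in the previous section. No two of these words agree in $k$ coordinates. On the other hand, in each coordinate at least $M^2/q$ ordered pairs of words agree, diagonal pairs included. Hence $dM^2/q\leq Md+M^2k$, and $M\leq 2q$. So a block has at most $2q^{n-k+1}$ points.
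\end{proof}

Let $\sigma$ be the probability that $P$ is an $(m,\veps)$-almost net. Sample $2N$ independent blocks, and give each an independent uniform sign. Let $\mathcal E$ be the event that each sign is used $N$ times and the blocks of each sign form an $(m,\veps)$-almost net. Then
\[
  \Pr[\mathcal E]=4^{-N}\binom{2N}N\sigma^2\geq\frac{\sigma^2}{2\sqrt N}.
\]

To bound $\Pr[\mathcal E]$ from above, fix the blocks. We may assume that no basic box of volume $q^{-n}$ meets more than $3m$ of them, since otherwise $\mathcal E$ cannot occur. Choose basic boxes $\beta_1,\beta_2,\dotsc$ of this volume so that each meets at least $m$ blocks that miss all the earlier boxes. As long as at most $N$ blocks have been met, the other blocks have at least $q^nm$ points in total, and the next box exists by averaging. So we obtain at least $N/(3m)=\rho/3$ boxes.

On $\mathcal E$, the signs of the blocks that meet $\beta_i$ have a sum of absolute value at most $2\veps m$. Condition on the signs of the blocks that meet $\beta_1,\dotsc,\beta_{i-1}$. There remain $M\geq m$ unrevealed signs at $\beta_i$. By symmetry, the condition at $\beta_i$ fails with probability at least that of $M$ random signs adding up to more than $2\veps m$. Since $2\veps m\leq M/4$, the standard lower bound on the binomial tail shows that this is at least $e^{-C_1(\veps^2m+1)}$, for an absolute constant $C_1$. (For large $M$, sum the lower bound in \eqref{eq:stirling} over $\lceil\sqrt M\rceil$ consecutive values. For bounded $M$, use the outcome in which all signs are positive.) Therefore
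\[
  \sigma^2\leq 2\sqrt{\rho m}\,\exp\Bigl(-\frac\rho3\,e^{-C_1(\veps^2m+1)}\Bigr).
\]

Suppose that $m<c\,\veps^{-2}d$, where $c$ is small in terms of $q$. By Claim~\ref{cl:plotkin}, $\rho$ is at least exponential in $d$. So, for large $d$, we have $e^{C_1(\veps^2m+1)}\leq\sqrt\rho$. As $m\leq de^{2d}$, this gives $\sigma^2\leq\exp(-\sqrt\rho/4)$. Hence $\sigma<\exp(-e^{cd})$, contrary to the assumption.\qed

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.} 18 (2009), 3--15.

\bibitem{BEK} P.~Borwein, T.~Erd\'elyi and G.~K\'os. Littlewood-type problems on $[0,1]$. \emph{Proc. London Math. Soc.} 79 (1999), 22--46.

\bibitem{BC} B.~Bukh and T.-W.~Chao. Digital almost nets. arXiv preprint, February 2021.

\bibitem{BCboxes} B.~Bukh and T.-W.~Chao. Empty axis-parallel boxes. \emph{Int. Math. Res. Not.} (2022).

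\bibitem{BCH} B.~Bukh, T.-W.~Chao and R.~Holzman. On convex holes in $d$-dimensional point sets. arXiv:2007.08972.

\bibitem{Del} P.~Delsarte. An algebraic approach to the association schemes of coding theory. \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{EHKPWZ} N.~D.~Elkies, E.~W.~Howe, A.~Kresch, B.~Poonen, J.~L.~Wetherell and M.~E.~Zieve. Curves of every genus with many points, II: Asymptotically good families. \emph{Duke Math. J.} 122 (2004), 399--422. Numbering as in arXiv:math/0208060.

\bibitem{MS} F.~J.~MacWilliams and N.~J.~A.~Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{MV} W.~J.~Martin and T.~I.~Visentin. A dual Plotkin bound for $(T,M,S)$-nets. \emph{IEEE Trans. Inform. Theory} 53 (2007), 411--415.

\bibitem{NX} H.~Niederreiter and C.~Xing. Low-discrepancy sequences and global function fields with many rational places. \emph{Finite Fields Appl.} 2 (1996), 241--273.

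\bibitem{NY} H.~Niederreiter and A.~S.~J.~Yeo. Halton-type sequences from global function fields. arXiv:1210.7721.

\bibitem{Sp} R.~\v{S}palek. A dual polynomial for OR. arXiv:0803.4516.

\bibitem{St} H.~Stichtenoth. \emph{Algebraic Function Fields and Codes}, second edition. Springer, 2009.

\bibitem{W} N.~Wengiel. A phase diagram for inverse dispersion. arXiv:2612.14836.

\bibitem{XN} C.~Xing and H.~Niederreiter. A construction of low-discrepancy sequences using global function fields. \emph{Acta Arith.} 73 (1995), 87--102.
\end{thebibliography}
\end{document}
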